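# Two-Loop QCD Analysis of Twist-4 Contributions to the First Moment of $g_1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the two-loop anomalous dimensions of the twist-4 operator $g\bar\psi\widetilde G_{\mu\nu}\gamma^\nu\psi$, which governs the $1/Q^2$ corrections to the Bjorken and Ellis–Jaffe sum rules. To our knowledge they were previously known only at one loop. Their difference from the anomalous dimensions of the quark momentum fraction is fixed by a helicity-violating mixing, which we obtain analytically from unitarity cuts. For $SU(3)$ in the $\overline{\rm MS}$ scheme, the coefficients of $(\alpha_s/4\pi)^2$ are $\frac{45385}{243}-\frac{872}{81}N_f$ in the flavor non-singlet case and $\frac{45385}{243}+\frac{142}{27}N_f$ in the singlet case.

## 1 Introduction

Measurements of the spin structure function $g_1$ extend down to values of $Q^2$ where power corrections to its first moment matter. The twist-4 part of the $1/Q^2$ correction involves one quark-gluon operator for each flavor,

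$$R_\mu=g\bar\psi\widetilde G_{\mu\nu}\gamma^\nu\psi .$$

Its one-loop anomalous dimensions were found by Shuryak and Vainshtein [1]. Kawamura and collaborators rederived them from off-shell Green's functions, together with the mixing with equation-of-motion (EOM) operators [2]. The one-loop renormalization of general twist-4 operators was worked out later [3]. Recent analyses of the Bjorken sum rule still use the one-loop exponent [4].

Two related results are available beyond one loop. The operator

$$O_\mu=g\bar\psi G_{\mu\nu}\gamma^\nu\psi$$

is the divergence of the quark energy-momentum tensor, so its evolution follows from twist-2 results [5]. At twist 3, the two-loop evolution of the Qiu–Sterman function has just been obtained [6]. Neither result determines the evolution of $R_\mu$, which is not a total derivative.

In this paper we obtain the complete two-loop anomalous dimensions of $R_\mu$. The operators $O_\mu$ and $R_\mu$ are the sum and the difference of a self-dual and an anti-self-dual operator. Helicity selection rules of the kind studied in [7] forbid these two to mix at one loop, which explains why $R_\mu$ and $O_\mu$ have equal one-loop anomalous dimensions. At two loops only one new mixing coefficient is needed. We calculate it with the on-shell method of Caron-Huot and Wilhelm [8], in the two-loop form given in [9]. EOM and BRS-exact operators then never appear.

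Section 2 reduces the problem to this coefficient. Sections 3 and 4 evaluate it for the non-singlet and singlet operators, and Section 4 ends with two checks.

## 2 Twist-4 contribution to the first moment of $g_1(x,Q^2)$

In the normalization of [2], with $\langle p,s|R^i_\mu|p,s\rangle=f_is_\mu$, the correction at leading order in the coefficient functions is

$$\delta\Gamma_1^{p,n}=-\frac{8}{9Q^2}\Big[\pm\frac1{12}f_3(Q)+\frac1{36}f_8(Q)+\frac19f_0(Q)\Big].\tag{1}$$

We take massless quarks and $D=4-2\epsilon$. The antisymmetric tensor $g\bar\psi G_{[\nu\rho}\gamma_{\lambda]}\psi$ is renormalized in $\overline{\rm MS}$ and contracted with the $\varepsilon$-tensor afterwards, so no $\gamma_5$ is needed. Evanescent operators are defined by antisymmetrized products of gamma matrices and subtracted so that their matrix elements vanish.

Total derivatives drop out of $f_i$. With $\hat\alpha=g^2/16\pi^2$ we have

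$$\mu\frac{df_i}{d\mu}=-(\hat\alpha\gamma^0+\hat\alpha^2\gamma^1+\dots)f_i,\qquad \mu\frac{d\hat\alpha}{d\mu}=-2\beta_0\hat\alpha^2-2\beta_1\hat\alpha^3-\dots,\tag{2}$$

where $\beta_0=\frac{11}3C_A-\frac23N_f$, $\gamma^0_{NS}=\frac{16}3C_F$ and $\gamma^0_S=\gamma^0_{NS}+\frac43N_f$.

The operator $O_\mu$ has the same $\gamma^0$. Its two-loop coefficients are those of the spin-2 twist-2 operators [10]; for the singlet see Eq. (95) of the first paper in [5]:

$$\begin{aligned}\gamma^1_{O,NS}&=\tfrac{752}{27}C_FC_A-\tfrac{224}{27}C_F^2-\tfrac{128}{27}C_FN_f,\\ \gamma^1_{O,S}&=\gamma^1_{O,NS}+\big(\tfrac{68}{27}C_F+\tfrac{70}{27}C_A\big)N_f .\end{aligned}\tag{3}$$

Let $\bar O_\mu$ be $O_\mu$ with the contracted index restricted to four dimensions. Splitting $G=G^++G^-$ into its self-dual and anti-self-dual parts gives

$$\bar O=O_++O_-,\qquad R\propto O_+-O_- .$$

We subtract $O_\pm$ minimally at one loop. Parity interchanges them, so up to total derivatives of currents and of $(G^\pm)^2$,

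$$\mu\frac{dO_\pm}{d\mu}=-\gamma_dO_\pm-\hat\alpha^2\,b\,O_\mp .\tag{4}$$

The one-loop form factor found in Section 3 confirms that the mixing starts at order $\hat\alpha^2$. Eq. (4) implies $\gamma^1=\gamma^1_{\bar O}-2b$.

The operators $\bar O$ and $O$ differ by a finite renormalization. To find it we decompose, in $D$ dimensions,

$$g\bar\psi G_{\mu\rho}\gamma_\nu\psi=A_{\mu\rho\nu}+M_{\mu\rho\nu}+\frac{g_{\rho\nu}O_\mu-g_{\mu\nu}O_\rho}{D-1}.$$

Here $A$ is totally antisymmetric and $M$ is the traceless twist-3 operator. The latter has [1, 11]

$$\gamma^0_M=6C_A-\tfrac23C_F,$$

with $\frac43N_f$ added for the singlet.

The four-dimensional trace of the decomposition reads $\bar O=\bar M+\frac3{D-1}O$. At tree level, with four-dimensional external states, $\bar M=-\frac23\epsilon\,O+\mathcal O(\epsilon^2)$. The renormalized $M$ is traceless, so its four-dimensional trace vanishes as $\epsilon\to0$. The one-loop poles of the bare $M$ and $O$ are $-\hat\alpha\gamma_M^0/2\epsilon$ and $-\hat\alpha\gamma^0/2\epsilon$. The renormalized operators therefore satisfy

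$$\bar O=\Big[1+\frac{\hat\alpha}3(\gamma^0_M-\gamma^0)\Big]O=\big[1+2\hat\alpha(C_A-C_F)\big]O .$$

Differentiating with respect to $\mu$ gives, in both flavor channels,

$$\gamma^1=\gamma_O^1+4\beta_0(C_A-C_F)-2b .\tag{5}$$

It remains to calculate $b$.

## 3 Flavor non-singlet part

It is enough to consider a left-handed quark. We use anti-Hermitian generators and the abbreviations

$$N=\tfrac12C_A,\qquad K=C_F-N .$$

The color identities needed are

$$t^ct^c=-C_F,\quad t^ct^at^c=-Kt^a,\quad t^ct^dt^at^ct^d=K(K-N)t^a,\quad -{\rm tr}\,t^ct^d=N_f\delta^{cd}.$$

The trace includes flavors and both chiralities, between which the $d^{abc}$ terms cancel.

Momenta are written $p=\lambda\tilde\lambda$, and a crossed particle has spinors $(\lambda,-\tilde\lambda)$. We define $\langle ij\rangle=\lambda_i^1\lambda_j^2-\lambda_i^2\lambda_j^1$, and $[ij]$ in the same way, so that $s_{ij}=\langle ij\rangle[ij]$. The index of the operator is contracted with $\xi\tilde\xi$.

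We absorb the factor $ig$ into the polarization vectors and take $\eta\tilde\lambda/\langle\eta\lambda\rangle$ for $g^+$ and $2g^2\lambda\tilde\eta/[\tilde\eta\tilde\lambda]$ for $g^-$. The factor $2g^2$ is fixed by the completeness relation, so that each cut line has unit weight. Up to a common factor, the minimal form factors are

$$\begin{aligned}F_{O_+}(1_q^-,2_g^+,3_{\bar q}^+)&=\langle1\xi\rangle[2\tilde\xi][23]\,t^a,\\ F_{O_-}(i_q^-,j_g^-,k_{\bar q}^+)&=-2g^2\langle ij\rangle\langle j\xi\rangle[k\tilde\xi]\,t^c .\end{aligned}\tag{6}$$

Only maximally helicity-violating tree quantities will be needed. They follow from three rules [12].

(1) With all particles outgoing, the amplitudes for $g_i^-q_j^-\bar q_k^+$ and for $q_i^-\bar q_k^+q_j^-\bar q_m^+$ are $2g^2$ times

$$\frac{\langle ij\rangle^2}{\langle kj\rangle}(t^c)_{jk},\qquad \frac{\langle ij\rangle^2}{\langle ki\rangle\langle mj\rangle}(t^c)_{ik}(t^c)_{jm}.$$

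The second is summed over the pairings that flavor allows.

(2) A further gluon $g_m^+$ supplies the factor

$$\sum_l\frac{\langle\eta l\rangle}{\langle ml\rangle\langle\eta m\rangle}T_l .$$

Here $T_l$ inserts $+t$ on an antiquark leg, $-t$ on a quark leg and $[t,\cdot\,]$ on a gluon leg. In a form factor there is one more term, in which $[k\tilde\xi]$ is replaced by $T_k[m\tilde\xi]/\langle mk\rangle$.

(3) In $F_{O_-}$ the gluon $g_j^-$ may be replaced by a pair $q_j^-\bar q_m^+$, with the factor $(t^c)_{jm}/\langle mj\rangle$.

Color matrices are multiplied along fermion lines across a cut, and a closed line gives $-{\rm tr}$.

Now let $F$ be the form factor of $O_-$ for the state $(1_q^-,2_g^+,3_{\bar q}^+)$, which vanishes at tree level. The relation of [8, 9] between anomalous dimensions and cuts becomes

$$\begin{aligned}&\hat\alpha^2\big(b\,F_{O_+}+h\,F_{\partial^2J}\big)+(\hat\alpha\gamma^0-\gamma_{\rm IR}+\beta\partial_g)F^{(1)}\\&\qquad=-\frac1\pi\Big[\mathcal M^{(0)}\otimes_3F^{(0)}+\mathcal M^{(0)}\otimes_2F^{(1)}+\mathcal M^{(1)}\otimes_2F^{(0)}\Big].\end{aligned}\tag{7}$$

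The symbol $\otimes_n$ denotes the sum of $n$-particle cuts in all channels, and $\gamma_{\rm IR}$ is the one-loop infrared anomalous dimension.

The coefficient $h$ describes mixing into $\partial^2J_\mu$, where $J_\mu$ is the quark current. We normalize its two-particle form factor to $s_{13}\langle1\xi\rangle[3\tilde\xi]$. By the equations of motion and chiral symmetry, no other non-singlet operator can appear.

The tree-level two-particle cuts vanish for these helicities. The three-particle cuts are therefore infrared finite and can be evaluated in four dimensions.

We first need $F^{(1)}$. At one loop the gluon of the operator ends on the quark line or on the antiquark line. Loops with a single on-shell particle are scaleless, so the one-loop $q\bar q$ form factor vanishes. The product $G^-_{\alpha\beta}\psi^\beta$ has spin $\frac12$ and cannot create $q^-g^+$, which has angular momentum at least $\frac32$.

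What remains is the matrix element of $G^-_{\alpha\beta}\bar\psi_{\dot\alpha}$ for $g^+\bar q^+$, contracted with $\lambda_1^\alpha\xi^\beta$. It is symmetric in $\lambda_1$ and $\xi$, so we may set $\lambda_1=\xi=\eta$.

In the light-cone gauge along $\eta\tilde\xi$, this component contains only physical fields. Every vertex has two legs of positive helicity, so only the self-dual vertex [13] occurs. That vertex does not involve the extra $D-4$ dimensions. It merges momenta $p$ and $q$ with the factor $[pq]/(p+q)^2$, where the bracket is formed from $\eta^\alpha p_{\alpha\dot\alpha}$ and we normalize $\langle\eta\lambda\rangle=1$.

The bubble diagram vanishes. With $P=p_2+p_3$, the two triangles give, in units of the vertex $-2g^2\langle1j\rangle\langle j\xi\rangle$,

$$\int\!\frac{d^Dl}{(2\pi)^D}\frac{i\,[P-l,\tilde\xi]}{l^2(P-l)^2}\bigg\{-K\frac{[3\,l][2,p_3-l]}{(p_3-l)^2}+N\frac{[l\,2][p_2-l,3]}{(p_2-l)^2}\bigg\}.$$

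The components of $l$ in the numerator are null and mutually orthogonal. Hence $l$ can be replaced there by its Feynman shift.

Let $x_0$ and $x_2$ be the Feynman parameters of $l^2$ and $(P-l)^2$. Both numerators in the braces become $-x_0x_2[23]^2$, and the Feynman denominator is $-x_0x_2s_{23}$. The integral is then

$$\frac1{96\pi^2}\frac{[23]}{\langle23\rangle}\Big\{-K\big(2[2\tilde\xi]+[3\tilde\xi]\big)+N\big([2\tilde\xi]+2[3\tilde\xi]\big)\Big\}.\tag{8}$$

Restoring $\lambda_1$ and $\xi$ gives $F^{(1)}=-\frac13\hat\alpha\,\varphi\,t^a$, where

$$\varphi=\frac{[23]}{\langle23\rangle}\Big\{k_1S\,[2\tilde\xi]+k_2\langle13\rangle\langle3\xi\rangle[3\tilde\xi]\Big\},\tag{9}$$

$$S=\tfrac12\big(\langle12\rangle\langle3\xi\rangle+\langle13\rangle\langle2\xi\rangle\big),\qquad k_1=N-2K,\qquad k_2=2N-K .$$

This is finite, so there is no one-loop mixing.

Let $\mathbb E_n$ denote the normalized average over $n$-body phase space. The volumes are $1/8\pi$ for $n=2$ and $s/256\pi^3$ for $n=3$. After the factors $2g^2$ and $-2g^2$ are removed from amplitudes and form factors, the first two terms on the right of (7) carry the weights

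$$4\hat\alpha^2s\,\mathbb E_3,\qquad \tfrac43\hat\alpha^2\,\mathbb E_2,\tag{10}$$

where the second acts on $\varphi$.

Eq. (7) holds for all momenta, so we may choose convenient ones:

$$\lambda_2=\tilde\lambda_2=(1,0),\qquad \lambda_3=\tilde\lambda_3=\tilde\xi=(0,1),\qquad \xi=(v,1),$$

$$\lambda_1=\sqrt\delta\,(u,1),\qquad\tilde\lambda_1=\sqrt\delta\,(\bar u,1),\qquad\delta\to0 .$$

We keep the terms of order $\sqrt\delta$ and omit this factor and $t^a$. Then

$$F_{O_+}=F_{\partial^2J}=u-v,\qquad \varphi=\tfrac12k_1(u+v).$$

For an expression $X_uu+X_vv$ we call $\frac12(X_u-X_v)$ its antisymmetric part. The antisymmetric part of the left side of (7) is $\hat\alpha^2(b+h)$. Several terms on the right do not contribute to it.

(1) Two-particle cuts in the channel $(23)$ are symmetric in $\lambda_1$ and $\xi$, by (6) and (9).

(2) The one-loop amplitude in the channel $(12)$ would have to connect a spin-$\frac12$ state to $q^-g^+$, so its cut vanishes. In the channel $(13)$ the tree form factor with a spectator $g^+$ vanishes. Thus $\mathcal M^{(1)}$ is not needed.

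(3) Three-particle cuts in the channels $(12)$ and $(13)$ are of order $\delta$, up to logarithms. Their phase space scales as $\delta$ and their amplitude as $\delta^{-1/2}$. For $\tilde\xi=\tilde\lambda_3$ their form factor contains a bracket of two cut particles, of order $\delta^{1/2}$, and no pole between cut particles.

We now evaluate the two-particle cuts of $\varphi$. In a channel $(mn)$ the cut spinors are

$$\kappa\lambda_m-\sigma\lambda_n,\qquad \bar\sigma\lambda_m+\kappa\lambda_n,\qquad |\sigma|^2=1-\kappa^2,$$

with $\kappa^2$ and the phase of $\sigma$ uniformly distributed. The amplitudes, including color, and the azimuthal averages of $\varphi$ are

$$\begin{aligned}(12):&\quad \frac{\kappa(C_F\kappa^2-K)}{1-\kappa^2},&\qquad& k_1\big[\kappa v+\tfrac12\kappa^3(u-v)\big],\\ (13):&\quad\frac{K\kappa^2}{1-\kappa^2},&&k_1\big[u-\tfrac12\kappa^2(u-v)\big].\end{aligned}\tag{11}$$

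The antisymmetric parts vanish at $\kappa=1$, so the infrared poles drop out. The contribution to $b+h$ is

$$\frac43\cdot\frac{k_1}2\int_0^1d\kappa^2\,\kappa^2(2K-C_F\kappa^2)=-\frac29(N-2K)^2 .\tag{12}$$

Next come the three-particle cuts in the channels $(123)$ and $(23)$. As $\delta\to0$ they share one phase space, with $s=1$. We write the cut spinors as

$$\lambda=(w,1),\qquad\tilde\lambda=\omega_w(\bar w,1),\qquad w=x,y,z .$$

The label $z$ is given to the antiquark created directly by the operator, so that $[k\tilde\xi]=\omega_z\bar z$.

In rule (2) we take $\eta=\lambda_2$ for a cut gluon. For the external gluon we take $\eta=\lambda_3$, and its factor becomes $\sum_lw_lT_l$, with $w_1=u$.

In the channel $(123)$ the cut state is $q^-(x)\,g^-(y)\,\bar q^+(z)$. Apart from the factor $\omega_z\bar z$, the integrand is

$$I_1=(x-y)(y-v)\frac{(u-z)^2}{(u-x)z}\,\Sigma(u),\qquad \Sigma(u)=\frac{E_1}{u-y}+\frac{E_2}{y-x}-\frac{E_3}{y-z}+\frac{E_4}{y}.\tag{13}$$

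The four terms correspond to gluon $y$ attached to the legs $1$, $x$, $z$ and $3$. The $E_i$ are the color factors with the external gluon inserted:

$$\begin{aligned}E_1&=-C_FKu+K(K-N)x+KNy-K^2z,\\E_2&=-C_F^2u+K^2x+KNy-C_FKz,\\E_3&=-C_F^2u+C_FKx-KNy-K^2z,\\E_4&=-C_FKu+K^2x-KNy-K(K-N)z.\end{aligned}\tag{14}$$

For example, $E_1$ comes from the chain $t^ct^d|t^c|t^d$, in which the bars mark the cut fermions. Inserting $t^a$ on the legs $1$, $x$, $y$ and $z$ gives its four coefficients.

In the channel $(23)$ the cut states are $g^+(x)g^-(y)\bar q^+(z)$ and $q^-(x)\bar q^+(y)\bar q^+(z)$. Most of their terms depend on $u$ and $v$ only through $(u-y)(y-v)$ or $(u-x)(x-v)$, and are therefore symmetric. These include the closed quark loop.

There are two exceptions. In the first, gluon $x$ is radiated from quark 1. In the second, the gluon of the operator turns into the pair $(1,y)$. They give

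$$\begin{aligned}I_2&=-\frac{(u-y)(y-v)}{u-x}\,\frac{(x-z)^2}{z}\,\Sigma(x),\\ I_3&=\frac{(u-x)(u-v)}{u-y}\,\frac{(y-z)^2}{(y-x)z}\,E_1|_{u=y}.\end{aligned}\tag{15}$$

The poles at $u=x$ and $u=y$ cancel in $I_1+I_2+I_3$. We may therefore replace each term by its polynomial part in $u$. Invariance under a common rotation of $x,y,z$ leaves only the monomials $u$ and $v$ after integration.

Write $\Sigma(u)=\Sigma_1u+\Sigma_0+\Sigma_{-1}/u+\dots$ at large $u$. The difference between the coefficients of $u$ and $v$ is

$$\begin{aligned}\Delta={}&\frac{x-y}z\Big[\Sigma_{-1}+(x+y-2z)\Sigma_0+\big((x-z)^2+y(x-2z)\big)\Sigma_1\Big]\\&-\frac{(x-z)^2}z\Sigma(x)+\frac{2(y-z)^2}{(y-x)z}E_1|_{u=y}.\end{aligned}$$

Putting $C_F=K+N$ and taking partial fractions, we find the coefficients of the three color structures:

$$\begin{aligned}\Delta_{K^2}&=2(x+y-z)-\frac{2xy}z+\frac{z(z-x)}y+\frac{z(z-x)}{y-z}+\frac{2(y-z)^2}{x-y},\\ \Delta_{KN}&=6z-4x-3y+\frac{2z(z-x)}{y-z}-\frac{z^2}y-\frac{(x-z)^2+4xy-2xz}{x-y}+\frac{2x^2y}{(x-y)z},\\ \Delta_{N^2}&=y+z-x+\frac{z(z-x)}{y-z}+\frac{y(x+y-z)}{x-y}-\frac{x^2y}{(x-y)z}.\end{aligned}\tag{16}$$

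By (10), the contribution to $b+h$ is $\mathcal A[\Delta]$, where $\mathcal A[X]=2\,\mathbb E_3[\omega_z\bar zX]$.

These averages are elementary. The constraints are

$$\sum\omega_w=1,\qquad\sum\omega_ww=0,\qquad\sum\omega_w|w|^2=1 .$$

The $\omega$'s are uniform on the simplex. At fixed $\omega$, the vector with components $\sqrt{\omega_w}\,w$ is uniform on a three-sphere. It follows that

$$2\,\mathbb E_3[\omega_z\bar z\,w]=\delta_{wz}-\omega_z\qquad\text{at fixed }\omega .$$

The variables $x$ and $y-z$ are orthogonal coordinates on this sphere and have independent phases. With $\tau=\omega_y/(1-\omega_x)$, which is uniform and independent of $\omega_x$,

$$y=-\frac{\omega_x}{1-\omega_x}x+(1-\tau)(y-z),\qquad z=-\frac{\omega_x}{1-\omega_x}x-\tau(y-z).$$

The same holds for the permutations of $x,y,z$. Each term in (16) is a Laurent polynomial in one such pair, and only its linear monomials survive the phase integrals. For example,

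$$\frac{z(z-x)}{y-z}\ \longrightarrow\ -\tau(1-\tau)(1+\omega_x)-\tau^2\ \longrightarrow\ -\frac59 .$$

The following table, with its image under $x\leftrightarrow y$, contains all the averages needed here and in Section 4.

| $X$ | $\mathcal A[X]$ | $X$ | $\mathcal A[X]$ |
|---|---|---|---|
| $x$ | $-1/3$ | $xy/(x-y)$ | $0$ |
| $z$ | $2/3$ | $xz/(x-y)$ | $1/3$ |
| $xy/z$ | $2/3$ | $y^2/(x-y)$ | $1/3$ |
| $z^2/y$ | $-4/3$ | $x^2y/[(x-y)z]$ | $1/3$ |
| $z(z-x)/y$ | $-1$ | $yz/(x-z)$ | $1/9$ |
| $z(z-x)/(y-z)$ | $-5/9$ | $z^2/(x-z)$ | $-4/9$ |
| $(y-z)^2/(x-y)$ | $1$ | $z^3/[y(x-z)]$ | $4/3$ |

We obtain

$$\mathcal A[\Delta]=-\frac{32}9K^2+\frac{80}9KN+\frac49N^2 .\tag{17}$$

Finally, $h$ follows from the final state $q_1^-\bar q_3^+$, for which only the three-particle cut is nonzero. Take $\lambda_1=\tilde\lambda_1=\tilde\xi=(1,0)$ and $\lambda_3=\tilde\lambda_3=\xi=(0,1)$, so that $F_{\partial^2J}=-1$. The same rules give

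$$-h=4\,\mathbb E_3\Big[\omega_zC_F^2\Big(\frac{x-z}z+\frac{x-z}{y-z}\Big)-\omega_zC_FK\frac{x-y}z\Big].$$

At fixed $\omega$ the three ratios average to $-1/(1-\omega_z)$, $\tau$ and $0$. Hence

$$h=-4C_F^2\Big(-1+\frac19\Big)=\frac{32}9C_F^2 .\tag{18}$$

Adding (12) and (17) and subtracting (18), we arrive at

$$b_{NS}=-8K^2+\frac83KN-\frac{10}3N^2=-8C_F^2+\frac{28}3C_FC_A-\frac72C_A^2 .\tag{19}$$

With (3) and (5), the two-loop non-singlet anomalous dimension is

$$\boxed{\ \gamma^1_{NS}=\frac{208}{27}C_F^2-\frac{148}{27}C_FC_A+\frac{65}3C_A^2-\Big(\frac{56}{27}C_F+\frac83C_A\Big)N_f\ }\tag{20}$$

## 4 Flavor singlet part

For the singlet we must add the terms in which the operator lies on a closed quark line. We mark them with a prime.

One more operator could enter (7), namely $\partial_\mu(G^+)^2$. It does not appear at this order, because the $g^+g^+$ form factor of $O_-$ has no cut. Indeed, all two-particle form factors of $O_-$ vanish through one loop, and the tree amplitude $q\bar qg^-\to g^+g^+$ vanishes as well.

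The form factor (9) is unchanged, since a quark loop with one on-shell gluon is scaleless. There is, however, a one-loop form factor for three gluons. Its quark loop is the second triangle in (8), summed over the two orderings of the gluons. In the normalization of (9),

$$\varphi'(j^-,2^+,m^+)=\frac{N_f}2\frac{[2m]}{\langle2m\rangle}\langle j\xi\rangle\big(\langle mj\rangle[m\tilde\xi]-\langle2j\rangle[2\tilde\xi]\big)f^{adc},\tag{21}$$

where $c$, $a$, $d$ are the colors of $j$, $2$, $m$, and $[t^a,t^d]=f^{adc}t^c$.

Two new two-particle cuts arise, both in the channel $(13)$. Their amplitudes, and the azimuthal components of the form factors that they select, are

$$\begin{aligned}q'\bar q'\to q\bar q:&\quad-N_f\kappa^2,&\qquad&k_1\big[u-\tfrac12\kappa^2(u-v)\big],\\ g^-g^+\to q\bar q:&\quad N\kappa(1-2\kappa^2)/\sigma,&&\frac{N_f\sigma}{2\kappa}\big[\kappa^2u-(1+\kappa^2)v\big].\end{aligned}$$

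Their antisymmetric parts contribute

$$\frac43N_f\int_0^1d\kappa^2\Big[-\frac{k_1}2\kappa^2(1-\kappa^2)+\frac N4(1-4\kappa^4)\Big]=\frac29N_f(K-N).\tag{22}$$

The power counting that removed the three-particle cuts in the channels $(12)$ and $(13)$ still applies. In the other two channels, the second pairing in the four-quark amplitude gives

$$I_1'=(x-y)(y-v)\frac{(u-z)^2}{(z-x)u}\Sigma'(u),\qquad I_3'=\frac{(u-x)(u-v)}{u-y}\frac{(y-z)^2}{(z-x)y}E_1'|_{u=y}.$$

Here $\Sigma'$ has the form (13), with

$$\begin{aligned}E_1'&=N_f\big[C_Fu-Ny+\tfrac12N(x+z)\big],& E_2'&=N_f\big[C_Fz-Kx-Ny\big],\\ E_3'&=N_f\big[Kz+Ny-C_Fx\big],& E_4'&=N_f\big[C_Fu+Ny-\tfrac12N(x+z)\big].\end{aligned}$$

The pole at $u=y$ cancels again. The residue at $u=0$ integrates to zero by rotational invariance. Taking the polynomial part as before, we find

$$\begin{aligned}\Delta'_{N_fK}&=5z-x-2y-\frac{z^2}y-\frac{z(z-x)}{y-z}-\frac{z(y-z)(2y-z)}{y(x-z)},\\ \Delta'_{N_fN}&=6z-x-y-\frac{5z^2}y+\frac{z(z-x)}y-\frac{z(z-x)}{y-z}-\frac{z(y-z)(4y-5z)}{y(x-z)}.\end{aligned}$$

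The table then gives

$$\mathcal A[\Delta']=N_f\Big(\frac{10}3K-\frac29N\Big).\tag{23}$$

The corresponding addition to $h$ is

$$h'=4N_fC_F\,\mathbb E_3\Big[\omega_z\frac{x-y}{x-z}\Big]=\frac89N_fC_F .\tag{24}$$

From (22)–(24),

$$b_S=b_{NS}+\frac43N_f(2K-N)=b_{NS}+N_f\Big(\frac83C_F-2C_A\Big).\tag{25}$$

The two-loop singlet anomalous dimension is therefore

$$\boxed{\ \gamma^1_S=\gamma^1_{NS}+\Big(\frac{178}{27}C_A-\frac{76}{27}C_F\Big)N_f\ }\tag{26}$$

We close this section with two checks. Neither was used above.

(1) The symmetric part $\frac12(X_u+X_v)$ of (7) contains no unknown coefficient and must balance identically. It has three pieces.

The first is the sum of the full three-particle cuts, including the symmetric terms omitted from (15). Their double poles are integrated over the azimuth first.

The second collects all terms containing $\varphi$ and $\varphi'$. We subtract the forward poles of the two-particle cuts and use the collinear anomalous dimensions $-3C_F\hat\alpha$ for each quark and $-\beta_0\hat\alpha$ for the gluon. The same prescription applied to tree form factors reproduces $\gamma^0$ and $\gamma^0_M$. This piece equals

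$$\tfrac23C_FK+\tfrac89C_Fk_1-\tfrac13\beta_0k_1,$$

plus $-\frac19N_fk_1$ for the singlet.

The third is the cut of the known one-loop amplitude $g^-\bar q^+\to g^+\bar q^+$ [14]. It equals

$$\tfrac23N(2N-N_f)-2(N-K)\big(K+\tfrac13C_F\big).$$

The phase convention of this amplitude is matched to ours through its quark-loop term, which is the loop in (21).

In units of $\frac19$, the three pieces are:

| | $K^2$ | $KN$ | $N^2$ | $N_fK$ | $N_fN$ | $(N_fK)'$ | $(N_fN)'$ |
|---|---|---|---|---|---|---|---|
| three-particle cuts | $-14$ | $-24$ | $8$ | $4$ | $4$ | $-2$ | $1$ |
| one-loop form factors | $-10$ | $42$ | $-14$ | $-4$ | $2$ | $2$ | $-1$ |
| one-loop amplitude | $24$ | $-18$ | $6$ | $0$ | $-6$ | $0$ | $0$ |

All seven columns sum to zero.

(2) Setting $K=N$ and $N_f=2N$ gives $\mathcal N=1$ super-Yang–Mills theory. There $\beta_0=6N$, and (25) gives $b_S=-6N^2$.

In this theory $O_-$ is a supersymmetry descendant of $f^{abc}\psi^a_\alpha\psi^b_\beta\bar\psi^c_{\dot\alpha}$, which is the only operator with its quantum numbers apart from total derivatives. A supersymmetrically defined $O_-$ therefore cannot mix into $O_+$.

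The one-loop $q^-g^+g^+$ form factor of the cubic operator is given by the loop in (21). It is proportional to

$$\frac{[23]}{\langle23\rangle}\langle1\xi\rangle\big(\langle\xi3\rangle[3\tilde\xi]-\langle\xi2\rangle[2\tilde\xi]\big).$$

The supercharge acts on it as $\lambda_3\cdot\partial/\partial\xi$. This reproduces (9) with $k_2=-k_1$, as required, but with $S$ replaced by $S+\frac32\langle1\xi\rangle\langle23\rangle$.

The supersymmetric operator is thus $O_-+\frac12N\hat\alpha\,O_+$. By (2) and (4), its mixing coefficient is $b_S+\beta_0N$, which indeed vanishes.

## 5 Concluding remarks

We have obtained the two-loop anomalous dimensions of the twist-4 operators in the Bjorken and Ellis–Jaffe sum rules. For $SU(3)$, Eqs. (20) and (26) read

$$\gamma^1_{NS}=\frac{45385}{243}-\frac{872}{81}N_f,\qquad \gamma^1_S=\frac{45385}{243}+\frac{142}{27}N_f .$$

The matrix elements in (1) evolve at next-to-leading order as

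$$f_i(Q)=f_i(Q_0)\left(\frac{\alpha_s(Q)}{\alpha_s(Q_0)}\right)^{\gamma^0/2\beta_0}\left[1+\frac{\alpha_s(Q)-\alpha_s(Q_0)}{4\pi}\left(\frac{\gamma^1}{2\beta_0}-\frac{\gamma^0\beta_1}{2\beta_0^2}\right)\right].$$

For $N_f=3$ the last parenthesis equals $5.77$ for $f_3$ and $f_8$, and $6.86$ for $f_0$. Between $\alpha_s=0.5$ and $\alpha_s=0.25$, the new term lowers the one-loop result by about $11\%$ and $14\%$, respectively. In the chiral limit the non-singlet result also applies to the twist-4 pion parameter $\delta^2$, which is a matrix element of the same operator.

The one-loop equality of the anomalous dimensions of $R_\mu$ and $O_\mu$ does not survive at two loops, and this is not an artifact of the scheme. A finite rescaling of either operator changes $\gamma^1-\gamma^1_O$ by a multiple of $\beta_0$, whereas (19) and (25) do not vanish when $\beta_0=0$.

A complete next-to-leading-order prediction for $\delta\Gamma_1$ also needs the $\mathcal O(\alpha_s)$ coefficient functions of $R_\mu$, in the scheme of Section 2. We have not calculated them. The results above determine the scale dependence of the $f_i$, which is the other perturbative ingredient.
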